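\documentclass{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathrm{d}}

\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Isoperimetric Exponents of Kernels]{The Isoperimetric Exponents, in Every
Dimension, of a Class of Subgroups of Direct Products of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
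\subjclass[2020]{20F65 (primary), 20E05, 20J05, 57M07 (secondary).}

\begin{abstract}
Let $K$ be the kernel of a homomorphism from a direct product of $n$ copies of a
non-abelian free group of finite rank to $\Z^r$ which is surjective on each factor.
For every $k \leq n-2$ we determine the exponent of the homological Dehn function
for $k$-cycles in $K$. It is $1 + \frac1k$ if $r \leq n-k-1$ and
$1 + \frac1k \lfloor \frac{n}{n-k-1} \rfloor$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups of direct products of free groups have long been a source of groups with
unusual finiteness properties. The first examples are due to Stallings \cite{Sta} and
Bieri \cite{Bie}, and they belong to the following family. For $m \geq 2$ and
$1 \leq r \leq m$, let $K^n_m(r)$ be the kernel of a homomorphism $(F_m)^n \to \Z^r$
which maps every factor onto $\Z^r$. Up to isomorphism this group depends only on $n$,
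$m$ and $r$ \cite[Lemma~3.1]{Dis}, and by work of Meinert \cite{Mei} it is of type
$\mc{F}_{n-1}$ but not of type $\mc{FP}_n$. The Stallings-Bieri groups are the groups
$K^n_2(1)$.

The Dehn functions of the Stallings-Bieri groups are quadratic. This was proved by
Dison, Elder, Riley and Young \cite{DERY} for $n = 3$ and by Carter and Forester
\cite{CF} in general. Dison \cite{Dis} found that larger values of $r$ behave
differently: the Dehn function of $K^3_2(2)$ is at least cubic. Ascari, Bertolotti,
Italiano, Llosa Isenrich and Migliorini \cite{ABILM2} have since shown that it is
quartic, using a homotopical invariant with values in a braid group for the lower
bound. Extending a theorem of Kropholler and Llosa Isenrich \cite{KL}, they also
showed that the Dehn function of $K^n_m(r)$ is quadratic if $r \leq n-2$, and in
\cite{ABILM1} they bounded it by a polynomial of degree $9$ in all cases.

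These results concern the filling of loops. Being of type $\mc{F}_{n-1}$, the group
$K^n_m(r)$ has a whole sequence of Dehn functions $\delta^1, \ldots, \delta^{n-2}$,
where $\delta^k(V)$ is the volume needed to fill a $k$-cycle of volume $V$. For
Bestvina-Brady groups, and hence for $r = 1$, Abrams, Brady, Dani, Duchin and Young
\cite{ABDDY} proved that $\delta^k(V) \preceq V^{2(k+1)/k}$. Further methods for
bounding higher Dehn functions by polynomials are developed in \cite{SW} and
\cite{Wei}. In this paper we find the exponent of every one of these functions, for
every group in the family.

\begin{thm} \label{main}
Let $K = K^n_m(r)$ and let $1 \leq k \leq n-2$.
\begin{enumerate}
\item If $r \leq n-k-1$ then $\delta^k_K(V) \simeq V^{(k+1)/k}$.
\item If $r \geq n-k$ then there is a constant $C$ such that
\[ V^\alpha \preceq \delta^k_K(V) \preceq V^\alpha e^{C\sqrt{\log V}}, \qquad
\text{where} \quad \alpha = 1 + \frac1k \left\lfloor \frac{n}{n-k-1} \right\rfloor. \]
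\item If $k = n-2$ and $r \geq 2$ then $\delta^k_K(V) \simeq V^{2(n-1)/(n-2)}$.
\end{enumerate}
\end{thm}

Thus $\log \delta^k_K(V) / \log V$ always converges to an explicit rational number.
Part (3) says that the lower bound in (2) is exact in the top dimension. In the other
cases of (2) our bounds differ by a factor which grows more slowly than every positive
power of $V$, and we do not decide when this factor can be removed.

The functions in Theorem \ref{main} are the homological ones. For $k \geq 3$ they are
equivalent to the functions defined by filling spheres with balls, and for $k = 2$ they
dominate them; see \cite[Section~2.1]{ABDDY}. Since our lower bounds come from spheres,
the theorem holds with either definition when $k \geq 2$. When $k = 1$ the lower bounds
apply to the ordinary Dehn function, whereas we claim the upper bounds only
homologically. In particular the case $n = 3$ contains Dison's theorem, and it shows
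that the quartic lower bound of \cite{ABILM2} persists when loops may be filled by
surfaces of arbitrary genus.

The paper is arranged as follows. Section 2 recalls the definition of the higher Dehn
functions, and Section 3 expresses those of $K$ in terms of a product of trees. The
lower bounds are proved in Section 4 by integrating a closed differential form.
Section 5 contains two lemmas used in all of the upper bounds, and Section 6 treats the
range $r \leq n-k-1$. In Section 7 we introduce our main tool, a sequence of chain
complexes with some very large cells. In Section 8 we push fillings down through this
sequence and deduce Theorem \ref{main}.

\section{Higher Dehn Functions}

The material of this section is standard; see \cite[Section~2.1]{ABDDY} for a fuller
account. All chains have integer coefficients. We write $C_*(Y)$ for the cellular chain
complex of a CW-complex $Y$, and $\|c\|$ for the sum of the absolute values of the
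coefficients of a chain $c$.

\begin{defn}
Let $G$ be a group of type $\mc{F}_{k+1}$, and let $E$ be a $k$-connected CW-complex on
which $G$ acts freely, cellularly and cocompactly. Then $\delta^k_G(V)$ is the least
number such that every cellular $k$-cycle in $E$ of norm at most $V$ bounds a chain of
norm at most $\delta^k_G(V)$.
\end{defn}

We write $f \preceq g$ if $f(V) \leq Cg(CV+C) + CV + C$ for some $C > 0$ and all
$V \geq 1$, and $f \simeq g$ if also $g \preceq f$. The $\simeq$-class of $\delta^k_G$
does not depend on $E$.

We shall twice use singular Lipschitz chains. The \emph{mass} of such a chain is the
total volume of its simplices, counted with multiplicity. They are related to cellular
chains by the deformation theorem of Federer and Fleming \cite{FF}, which we use in the
following form \cite[Theorem~2.1]{ABDDY}.

\begin{lem} \label{FF}
Let $Y$ be a polyhedral complex with finitely many isometry types of cells. There is a
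constant $C$ with the following properties.
\begin{enumerate}
\item Every Lipschitz cycle $z$ in $Y$ can be written as $z' + \partial b$, where $z'$
is a cellular cycle, $b$ is a Lipschitz chain and $\|z'\| + \mass b \leq C \mass z$.
\item If a cellular cycle bounds a Lipschitz chain $c$ in $Y$, then it bounds a
cellular chain in $Y$ of norm at most $C \mass c$.
\end{enumerate}
\end{lem}

\section{Kernels and Products of Trees}

The following notation is fixed for the rest of the paper. Let $n$, $m$, $r$ and $k$ be
as in Theorem \ref{main}, write $[n] = \{1, \ldots, n\}$, and put
\[ d = k+1, \qquad q = n-d, \qquad j = \lfloor d/q \rfloor. \]
Then $q \geq 1$, and the exponent $\alpha$ equals $(d+j)/k$.

Let $e_1, \ldots, e_m$ be a basis of $F_m$ and let $T$ be the corresponding Cayley
tree. For a vertex $x \in T$ and $t \in \R$, write $xe_c^t$ for the point at signed
distance $t$ from $x$ on the line through the vertices $xe_c^l$, $l \in \Z$. Let
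$\epsilon_1, \ldots, \epsilon_r$ be the standard basis of $\R^r$, and let $|\cdot|$ be
the $\ell^1$-norm. The homomorphism which sends $e_c$ to $\epsilon_c$ for $c \leq r$,
and to $0$ for $c > r$, extends linearly over edges to a $1$-Lipschitz map
$h : T \to \R^r$. On the cube complex $X = T^n$, and on any subproduct, we put
$h(x) = \sum_i h(x_i)$. We take $K$ to be the kernel of $h : (F_m)^n \to \Z^r$.

The \emph{height} of a subset of $X$ is the supremum of $|h|$ on it. Let $X_\rho$ be the
union of the closed cubes of height at most $\rho$. The group $K$ acts freely and
cocompactly on $X_\rho$, and $h^{-1}(0) \subseteq X_n$. For $\rho \leq \rho'$, let
$\delta_{\rho, \rho'}(V) \in [0, \infty]$ be the supremum, over the $k$-cycles in
$X_\rho$ of norm at most $V$, of the least norm of a filling in $X_{\rho'}$.

\begin{lem} \label{compare}
\begin{enumerate}
\item There exists $\rho$ such that $\delta^k_K \preceq \delta_{\rho, \rho'}$ for all
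$\rho' \geq \rho$.
\item For every $\rho$ there exists $\rho' \geq \rho$ such that
$\delta_{\rho, \rho'} \preceq \delta^k_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a complex defining $\delta^k_K$. In degrees at most $d$, both $C_*(E)$ and
$C_*(X)$ are partial free resolutions of $\Z$ over $\Z K$. There are therefore
equivariant chain maps $f : C_*(E) \to C_*(X)$ and $g : C_*(X) \to C_*(E)$ in degrees at
most $d$. In degrees at most $k$ there are equivariant homotopies $H$ from $gf$ to the
identity and $H'$ from $fg$ to the identity. By cocompactness, each of these maps is
bounded in norm on $C_*(E)$, or on any given $C_*(X_\rho)$, and those with values in
$C_*(X)$ then take their values at bounded height.

If $z$ is a $k$-cycle in $E$ and $fz = \partial c$, then $z = \partial(gc + Hz)$. This
gives (1). If $z$ is a $k$-cycle in $X_\rho$ and $gz = \partial c$, then
$z = \partial(fc + H'z)$. This gives (2).
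\end{proof}

\section{A Closed Differential Form}

Filling volumes in nilpotent groups are often bounded below by integrating closed
invariant forms; see \cite[Chapter~5]{Gro}. We use the same principle. Our form is
built by Young symmetrisation, and its shape was suggested by Friedman and Hanlon's
computation of the rational homology of chessboard complexes \cite{FH}. No result from
that paper is needed.

\begin{prop} \label{lower}
We have $\delta^k_K(V) \succeq V^{d/k}$. If $r \geq q+1$ then
$\delta^k_K(V) \succeq V^{(d+j)/k}$.
\end{prop}

\begin{proof}
Suppose first that $r \geq q+1$. Since $n \geq q(j+1)$, we can partition $[n]$ into sets
$I_1, \ldots, I_q$ each having at least $j+1$ elements. Relabel the elements of $I_a$ as
$(a,0), \ldots, (a,n_a)$, so that $n_a \geq j$ and $\sum n_a = d$. Let
$\xi_{ab} = (\xi_{ab}^1, \ldots, \xi_{ab}^{q+1}) : X \to \R^{q+1}$ consist of the first
$q+1$ coordinates of $h(x_{ab})$, and let $y = \sum_{a,b} \xi_{ab}$.

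For $\R^{q+1}$-valued forms $\mu_1, \ldots, \mu_{q+1}$ write
\[ \det(\mu_1, \ldots, \mu_{q+1}) = \sum_{g \in \Sym(q+1)} \sgn(g) \,
\mu_1^{g(1)} \wedge \ldots \wedge \mu_{q+1}^{g(q+1)}. \]
This expression is \emph{symmetric} in its arguments when they are all $1$-forms. Define
the $d$-form
\[ \omega_0 = \bigwedge_{b=1}^{j} \det(\dd\xi_{1b}, \ldots, \dd\xi_{qb}, y)
\; \wedge \; \bigwedge_{a=1}^{q} \bigwedge_{b=j+1}^{n_a} \dd\xi_{ab}^a. \]
The group $\Sigma = \Sym(I_1) \times \ldots \times \Sym(I_q)$ permutes the variables
$\xi_{ab}$ and fixes $y$. Put $\omega = \sum_{g \in \Sigma} \sgn(g) \, g \omega_0$.

We claim that $\dd\omega$ vanishes on every cube of $X$. The form $\dd\omega_0$ is a
signed sum of terms, in each of which the entry $y$ of one determinant, say the $b$th,
has been replaced by some $\dd\xi_{ab'}$. If $b' \neq 0$ then the term contains two
$1$-forms pulled back from the same tree, and so it vanishes on $X$. If $b' = 0$ then,
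by the symmetry just noted, the term is fixed by the transposition of $(a,0)$ and
$(a,b)$, and so its alternating sum over $\Sigma$ is zero. This proves the claim. As $X$
is contractible, Stokes' theorem shows that the integral of $\omega$ over a Lipschitz
$d$-chain $c$ depends only on $\partial c$. Moreover the coefficients of $\omega$ are
polynomials in $y$, so for each $\rho'$ there is a constant $C$ with
\begin{equation} \label{comass}
\Big| \int_c \omega \Big| \leq C \mass c \qquad \text{for all $c$ in $X_{\rho'}$.}
\end{equation}

We now construct the spheres. Write $u^\pm = \max(\pm u, 0)$, and put
\[ U = \Big\{ u \in \R^n : \sum_{i \in I_a} u_i^+ = 1 \text{ for all } a \Big\}, \qquad
B = \Big\{ u \in U : \sum_{i \in [n]} u_i^- \leq 1 \Big\}. \]
The hypersurface $\sum u_i^+ = 1$ in $\R^{I_a}$ meets each line parallel to
$(1, \ldots, 1)$ exactly once, so $U$ is PL homeomorphic to $\R^d$. The proper PL
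function $\sum u_i^-$ on $U$ vanishes exactly on a product of simplices $B_0$, and
rescaling the negative coordinates identifies $B$ with a regular neighbourhood of $B_0$.
Hence $B$ is a PL $d$-ball, whose boundary is given by $\sum u_i^- = 1$.

For $N \geq 1$ choose a vertex $x$ of $X$ with
$h(x) = -N(\epsilon_1 + \ldots + \epsilon_{q+1})$, and define $f_N : B \to X$ by
\[ f_N(u)_i = \begin{cases} x_i e_a^{Nu_i} & \text{if $i \in I_a$ and $u_i \geq 0$,} \\
x_i e_{q+1}^{-Nu_i} & \text{if $u_i \leq 0$.} \end{cases} \]
Then $hf_N(u) = N(\sum u_i^- - 1)\epsilon_{q+1}$. So $f_N(\partial B)$ is a Lipschitz
$k$-sphere in $h^{-1}(0)$, and its mass is $O(N^k)$. On $f_N(B)$ only the last coordinate
of $y$ is non-zero, and therefore
\[ f_N^* \omega_0 = \pm N^{d+j} \Big( 1 - \sum_i u_i^- \Big)^j
\bigwedge_{a=1}^q \bigwedge_{b=1}^{n_a} \dd u_{ab}^+. \]
The same formula, with permuted indices, holds for $g\omega_0$. The relations
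$\sum_{b=0}^{n_a} \dd u_{ab}^+ = 0$ show that $f_N^*(g\omega_0) = \sgn(g) f_N^*\omega_0$,
and also that this form vanishes wherever some $u_i$ is negative. Integrating over $B_0$
gives
\begin{equation} \label{integral}
\Big| \int_B f_N^* \omega \Big| = \frac{|\Sigma| \, N^{d+j}}{n_1! \cdots n_q!}
\geq N^{d+j}.
\end{equation}

By Lemma \ref{FF}, applied in $X_n$, we have $f_N(\partial B) = z + \partial b$, where
$z$ is cellular and $\|z\| + \mass b = O(N^k)$. If $z = \partial c$ in $X_{\rho'}$, then
$c + b$ has the same boundary as $f_N(B)$. So \eqref{comass} and \eqref{integral} give
$N^{d+j} \leq C\|c\| + O(N^k)$. It follows that
$\delta_{n, \rho'}(V) \succeq V^{(d+j)/k}$ for every $\rho' \geq n$, and Lemma
\ref{compare}(2) proves the second assertion.

For the first assertion, which allows any $r \geq 1$, repeat the last paragraph with the
following data. Take $\omega$ to be the wedge product of the differentials of the first
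coordinates of $h(x_1), \ldots, h(x_d)$. Take $B = [0,1]^d$ and
\[ f_N(u) = \big(e_1^{Nu_1}, \ldots, e_1^{Nu_d}, e_1^{-N(u_1 + \ldots + u_d)}, 1,
\ldots, 1\big). \]
The integral is now $N^d$.
\end{proof}

\section{Approximating and Lifting Cycles}

We turn to the upper bounds. Fix $\rho$ as in Lemma \ref{compare}(1). From now on $C$
denotes a constant, at least $1$, which may change from line to line but which depends
only on $n$, $m$, $r$ and $\rho$. In particular it never depends on the parameters $R$
and $s$ introduced below.

Fix an end of $T$, and call the neighbour of a vertex in the direction of this end its
\emph{parent}. A \emph{depth function} is an integer-valued function on the vertices of
$T$ which increases by $1$ from parent to child. Suppose that a depth function has been
chosen on each of the $n$ factors of $X$. For $s \geq 1$, let $T_i(s)$ be the tree whose
vertices are those vertices of the $i$th factor whose depth is divisible by $s$, each
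being joined by an edge to its $s$th ancestor. Put
$X(s) = T_1(s) \times \ldots \times T_n(s)$, and write $\|\cdot\|_s$ for the norm on
$C_*(X(s))$.

We identify an edge of $T_i(s)$ with the corresponding segment in $T$. In this way
$C_*(X(Rs))$ is a subcomplex of $C_*(X(s))$ for each integer $R \geq 1$, and
$X(1) = X$. A cube of $X(s)$ is a box in $X$, and so has a height. The height of a chain
in $X(s)$ is the largest height of a cube occurring in it.

The next lemma approximates a cycle on a geometric sequence of scales. This technique
comes from Federer and Fleming \cite{FF} and Young \cite{You}.

\begin{lem} \label{approx}
Let $z$ be a $k$-cycle in $X_\rho$ with $\|z\| \leq V$, where $V \geq 1$. Let $R \geq 2$
be an integer, and let $N = R^\ell$ be the least power of $R$ with $N^k > 2V$. For a
suitable choice of depth functions there are $k$-cycles $z_s$ in $X(s)$, for
$s = 1, R, \ldots, R^\ell$, and $d$-chains $b_s$ in $X(s)$, for those $s$ less than $N$,
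such that:
\begin{enumerate}
\item $z_1 = z$, $z_N = 0$ and $\partial b_s = z_s - z_{Rs}$;
\item $z_s$ has height at most $(\rho+n)s$, and $b_s$ has height at most $(\rho+2n)Rs$;
\item $\|z_{Rs}\|_{Rs} \leq \|z_s\|_s$, $\|b_s\|_s \leq nR^d\|z_s\|_s$ and
$\sum_s s^d \|z_s\|_s < N^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Send each vertex of the $i$th factor to its nearest ancestor in $T_i(s)$, which may be
the vertex itself. This defines a simplicial map $T \to T_i(s)$. We denote by $\pr_s$ the
induced chain map, and also the product chain map $C_*(X) \to C_*(X(s))$. Put
$z_s = \pr_s z$. Then $z_{Rs} = \pr_{Rs} z_s$, which gives the first inequality in (3).
In each coordinate $z_s$ lies within distance $s$ of $z$, which gives the bound on its
height.

An edge of $T$ survives under $\pr_s$ only if the depth of its deeper endpoint is
divisible by $s$. Add to the $n$ depth functions independent random constants, uniformly
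distributed in $\{0, \ldots, N-1\}$. A $k$-cube then survives with probability $s^{-k}$.
Hence the expected value of $\sum_s s^d\|z_s\|_s$ is at most
$V \sum_s s \leq 2NV < N^d$. We fix a choice for which the sum is less than $N^d$. In
particular $z_N = 0$.

On $C_*(T_i(s))$ let $H$ send a vertex $x$ to the path from $\pr_{Rs} x$ to $x$, and send
edges to $0$. Then $\partial H + H\partial = 1 - \pr_{Rs}$. The operator
$\sum_{i} \pr_{Rs}^{\otimes(i-1)} \otimes H \otimes 1^{\otimes(n-i)}$, with the usual
signs, satisfies the same identity on $C_*(X(s))$. Let $b_s$ be its value on $z_s$. Each
of the $n$ summands takes a $k$-cube to at most $R^d$ cubes of $X(s)$, and these lie
within distance $Rs$ of it in each coordinate. The remaining assertions follow.
\end{proof}

To reduce the height of a cell we shall move it in factors in which it is stationary.
The ways of doing this form a complex which depends on the cell, and the following lemma
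allows us to make coherent choices.

Let $\mc{C}$ be a chain complex of free abelian groups, concentrated in degrees
$0, \ldots, d$. Suppose that it has a basis whose elements are given positive weights,
and equip it with the weighted $\ell^1$-norm. Let $W$ be a CW-complex. Suppose that each
basis element $\sigma$ is assigned a non-empty subcomplex $W_\sigma$ of $W$, and that
$W_\sigma \subseteq W_{\sigma'}$ whenever $\sigma'$ occurs in $\partial\sigma$. Then
\[ \widetilde{\mc{C}} = \bigoplus_\sigma \sigma \otimes C_*(W_\sigma) \]
is a subcomplex of $\mc{C} \otimes C_*(W)$. For a cell $\tau$ of $W_\sigma$, give
$\sigma \otimes \tau$ the weight of $\sigma$. The augmentation of $C_*(W)$ induces a
chain map $\pi : \widetilde{\mc{C}} \to \mc{C}$.

\begin{lem} \label{lift}
Suppose that the boundary map of $\mc{C}$ has norm at most $A$. Suppose also that every
reduced cycle $y$ in $W_\sigma$ of degree less than $d - \deg\sigma$ bounds a chain in
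$W_\sigma$ of norm at most $A\|y\|$. Let $c \in \mc{C}_a$, and let
$\tilde z \in \widetilde{\mc{C}}_{a-1}$ be a cycle with $\pi\tilde z = \partial c$. Then
there exists $\tilde c \in \widetilde{\mc{C}}_a$ with
\[ \pi\tilde c = c, \qquad \partial\tilde c = \tilde z, \qquad
\|\tilde c\| \leq A'(\|c\| + \|\tilde z\|), \]
where $A'$ depends only on $A$ and $d$.
\end{lem}

\begin{proof}
Start with the lift $\tilde c$ obtained by tensoring each basis element $\sigma$ in $c$
with a vertex of $W_\sigma$. The error
$y = \tilde z - \partial\tilde c = \sum \sigma \otimes y_\sigma$ is a cycle in $\ker\pi$,
of norm at most $\|\tilde z\| + A\|c\|$. Suppose that $y \neq 0$, and let $l$ be the
largest degree of a basis element $\sigma$ with $y_\sigma \neq 0$. For each $\sigma$ of
degree $l$, the chain $y_\sigma$ is a reduced cycle of degree $a-1-l < d-l$. Indeed, this
follows from $\partial y = 0$ if $l < a-1$, and from $\pi y = 0$ if $l = a-1$. Choose
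$w_\sigma$ in $W_\sigma$ with $\partial w_\sigma = y_\sigma$ and
$\|w_\sigma\| \leq A\|y_\sigma\|$, and add
$(-1)^l \sum_{\deg\sigma = l} \sigma \otimes w_\sigma$ to $\tilde c$. The added chain lies
in $\ker\pi$ and has norm at most $A\|y\|$. The new error has norm at most
$(1+A^2)\|y\|$ and involves only basis elements of degree less than $l$. After at most
$d$ steps the error is zero.
\end{proof}

\section{The Euclidean Range}

When $r \leq q$ there are enough stationary factors to correct each coordinate of $h$
separately.

\begin{prop} \label{euclid}
If $r \leq q$ then $\delta^k_K(V) \preceq V^{d/k}$.
\end{prop}

\begin{proof}
For $S \subseteq [n]$, let $W(S)$ be the space of tuples
$\lambda = (\lambda^1, \ldots, \lambda^r)$ of probability vectors on $[n]$ whose supports
are pairwise disjoint and contained in $S$. This finite polyhedral complex is the
$r$-fold deleted product of a simplex with $|S|$ vertices. By a theorem of B\'ar\'any,
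Shlosman and Sz\H{u}cs \cite{BSS}, it is $(|S|-r-1)$-connected when $|S| \geq r$. For a
cube $\sigma$ of $X(s)$ of dimension $a \leq d$, let $S(\sigma)$ be the set of factors in
which $\sigma$ is a vertex, and put $W_\sigma = W(S(\sigma))$. Since
$|S(\sigma)| = n-a \geq r+d-a$, Lemma \ref{lift} applies, with a uniform constant, to the
$d$-skeleton of any subcomplex of $X(s)$.

Let $z$ be a $k$-cycle in $X_\rho$ with $\|z\| \leq V$, and apply Lemma \ref{approx} with
$R = 2$. By Lemma \ref{lift} each $z_s$ lifts to a cycle $\tilde z_s$, lying over cubes
of height at most $(\rho+n)s$, with $\|\tilde z_s\|_s \leq C\|z_s\|_s$. Subdividing a
cube does not change $S(\sigma)$, so $\tilde z_{2s}$ may also be regarded as lying over
$X(s)$. A second application of Lemma \ref{lift} gives chains $\tilde b_s$, lying over
cubes of height at most $2(\rho+2n)s$, with
$\partial\tilde b_s = \tilde z_s - \tilde z_{2s}$ and
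$\|\tilde b_s\|_s \leq C\|z_s\|_s$. After subdivision, all of these are cellular chains
in the polyhedral complex $\widetilde X = \bigcup_\sigma \sigma \times W_\sigma$, where
$\sigma$ runs over the cubes of $X$ of dimension at most $d$. There we have
$\tilde z_1 = \partial \sum_s \tilde b_s$.

Write $h = (h^1, \ldots, h^r)$. For $0 \leq t \leq 1$ define
$\Psi_t : \widetilde X \to X$ by
\[ \Psi_t(x, \lambda)_i = \begin{cases} x_i e_c^{-t\lambda^c_i h^c(x)} &
\text{if $\lambda^c_i > 0$ for some $c$,} \\ x_i & \text{otherwise.} \end{cases} \]
In the first case $c$ is unique and $x_i$ is a vertex. The map $\Psi_0$ is the
projection, and $h\Psi_t(x,\lambda) = (1-t)h(x)$. At height at most $Cs$, the map
$\Psi_1$ is on each cell $C$-Lipschitz in $x$ and $Cs$-Lipschitz in $\lambda$. Cubes of
$X(s)$ have side $s$, and so $\Psi_1(\tilde b_s)$ has mass at most $Cs^d\|z_s\|_s$. Thus
$\Psi_1(\tilde z_1)$ bounds a Lipschitz chain in $h^{-1}(0)$ of mass at most $CN^d$. The
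homotopy $\Psi_t$ shows that $z - \Psi_1(\tilde z_1)$ bounds a Lipschitz chain in
$X_{\rho+2n}$ of mass at most $CV$. Since $N \leq 2(2V)^{1/k}$, Lemmas \ref{FF}(2) and
\ref{compare}(1) complete the proof.
\end{proof}

\section{Complexes of Blocks}

We first describe the strategy for arbitrary $r$. To cancel a value $u$ of $h$, we move
along rays whose images under $h$ point in the direction $-u$, sharing the total
distance among several stationary factors. The possible ways of sharing it form a large
simplex on which $h$ is nearly constant, and we would like to count this simplex as a
single cell. However, such a simplex of dimension $a$ occupies $a+1$ factors. If we
repeat the process at smaller and smaller scales, we therefore run out of stationary
factors. The remedy is to cut the simplices of dimension at most $j$ into small cubes,
and to keep only those of higher dimension. A product of dimension at most $d$ then
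contains at most $q-1$ simplices, and this leaves just enough stationary factors to
continue.

Throughout this section the depth functions and an integer $R \geq 2$ are fixed.

Give $\R^n$ its standard cubulation. The unit cubes cut the set
$\{t \in \R^n : \sum t_i \in \Z\}$ into a polyhedral complex $\mc{H}$. Its vertices are
the lattice points, and its other cells are the integer translates of the hypersimplices
\[ \Delta_{I,p} = \Big\{ t \in [0,1]^I : \sum t_i = p \Big\}, \qquad
I \subseteq [n], \quad p \in \Z, \quad 0 < p < |I|. \]
Here $\R^I$ is regarded as a coordinate subspace of $\R^n$, and
$\dim\Delta_{I,p} = |I|-1$. We orient the cells in a translation-invariant way. Let
$Q(\Delta)$ denote the smallest cube containing a cell $\Delta$. As cubes are acyclic, we
can fix a chain map $\kappa : C_*(\mc{H}) \to C_*(\R^n)$ which is the identity on
vertices, commutes with integer translations, and takes each $\Delta$ to a chain in
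$Q(\Delta)$.

Dilation by $R$ induces a chain map on each of $C_*(\mc{H})$ and $C_*(\R^n)$. We call
both of them $D$. They have norm at most $CR^a$ in degree $a$. The maps $D\kappa$ and
$\kappa D$ agree on vertices, and both take $\Delta$ to a chain in $RQ(\Delta)$. A
reduced cycle $y$ in this box bounds a chain in the box of norm at most $nR\|y\|$, as one
sees by contracting one coordinate at a time. By induction on dimension we obtain a
homotopy $\eta$, equal to zero on vertices, with
\begin{equation} \label{eta}
\partial\eta + \eta\partial = D\kappa - \kappa D, \qquad
\|\eta\Delta\| \leq CR^{\dim\Delta + 1}.
\end{equation}
We choose it so that $\eta\Delta$ lies in $RQ(\Delta)$, and so that translating $\Delta$
by $t \in \Z^n$ translates $\eta\Delta$ by $Rt$.

\begin{defn}
A \emph{track} is a sequence $\gamma(0), \gamma(1), \ldots$ of vertices of $T$ which is
either constant or \emph{descending}, the latter meaning that each term is the parent of
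the next. An \emph{$s$-frame} on a non-empty set $I \subseteq [n]$ is a tuple of tracks
$\gamma = (\gamma_i)_{i \in I}$, with $\gamma_i(0) \in T_i(s)$, for which there exists
$v \in \R^r$ with $|v| \leq 1$ and
\begin{equation} \label{frame}
|h\gamma_i(t) - h\gamma_i(t') - (t-t')v| \leq \frac{|t-t'|}{R} + 16r
\qquad \text{for all $i \in I$ and $t, t' \geq 0$.}
\end{equation}
\end{defn}

An $s$-frame remains one if we discard some of its tracks, or if we delete from each
track an initial segment whose length is divisible by $s$. Every $Rs$-frame is an
$s$-frame. For an $s$-frame $\gamma$, the vertex map
$t \mapsto (\gamma_i(st_i))_{i \in I}$ induces a chain map
\[ \gamma^s_* : C_*(\R^I_{\geq 0}) \to C_*\Big(\prod_{i \in I} T_i(s)\Big) \]
of norm at most $1$.

We now define a graded ring $\mc{A}_s$. It has three kinds of generator, and each
generator has an \emph{index set}.
\begin{itemize}
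\item Each vertex of $T_i(s)$ is a generator of degree $0$ with index set $\{i\}$.
\item Each edge of $T_i(s)$ is a generator of degree $1$ with index set $\{i\}$.
\item Let $|I| \geq j+2$, let $0 < p < |I|$, and let $\gamma$ be an $s$-frame on $I$
whose tracks are not all constant. Then the symbol $[\gamma, p]_s$, called a
\emph{block}, is a generator of degree $|I|-1$ with index set $I$.
\end{itemize}
The relations say that the ring is graded-commutative, and that the product of two
generators whose index sets meet is zero. We put $[\gamma, p]_s = 0$ if all the tracks of
$\gamma$ are constant. The products of generators with disjoint index sets, taken up to
sign, form an additive basis of $\mc{A}_s$. We call them \emph{monomials}. Those without
blocks are identified with the cubes of the subproducts of $X(s)$. Give a monomial with
$\nu$ blocks the weight $R^{j\nu}$, and let $\|\cdot\|_s$ be the weighted $\ell^1$-norm.
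This norm is submultiplicative, and on cubical chains it is the norm used before.

For an $s$-frame $\gamma$ on $I$ we define a linear map
$\gamma^s_\# : C_*(\mc{H} \cap \R^I_{\geq 0}) \to \mc{A}_s$. If $\dim\Delta \leq j$, put
\[ \gamma^s_\# \Delta = \gamma^s_* \kappa D\Delta. \]
If $\dim\Delta > j$, write $\Delta = t + \Delta_{J,p}$, let
$\gamma'_i(l) = \gamma_i(Rst_i + l)$, and put
\[ \gamma^s_\# \Delta = [(\gamma'_i)_{i \in J}, p]_s \cdot
\prod_{i \in I \smallsetminus J} \gamma'_i(0). \]
In either case
\begin{equation} \label{sharp}
\|\gamma^s_\# \Delta\|_s \leq CR^j.
\end{equation}
Let $\partial$ be the graded derivation of $\mc{A}_s$ which is the usual boundary on
vertices and edges, and which is given on blocks by
\[ \partial [\gamma, p]_s = \gamma^s_\# \partial\Delta_{I,p}. \]
This respects the relations, because it preserves total index sets. The right-hand side
is zero if all the tracks are constant, in agreement with our convention. Each
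$\gamma^s_\#$ commutes with $\partial$. On cells of dimension at most $j$ this holds
because $\gamma^s_*\kappa D$ is a chain map. On the other cells it holds by the
definition of $\partial$ and the translation invariance of $\kappa$. It follows that
$\partial^2 = 0$.

\begin{defn}
Let $\mc{E}_s \subseteq \mc{A}_s$ be the subcomplex spanned by the monomials of degree at
most $d$ whose index sets partition $[n]$. For such a monomial $\sigma$, let $S(\sigma)$
be the set of those $i$ for which $\sigma$ has a vertex of $T_i(s)$ as a factor.
\end{defn}

We also need to record where a monomial lies in $X$. If $\Delta$ is a cell of
$\mc{H} \cap \R^I_{\geq 0}$ on which $\sum t_i = p$, put
\[ \Omega_s(\Delta) = \Big\{ t \in \Z^I \cap RsQ(\Delta) :
\Big| \sum t_i - pRs \Big| \leq ns \Big\}. \]
Write $\gamma(t) = (\gamma_i(t_i))_{i \in I}$. The \emph{support} of a block
$[\gamma, p]_s$ is $\gamma(\Omega_s(\Delta_{I,p}))$. The support of a vertex or an edge
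of $T_i(s)$ is the set of vertices of $T$ which lie on it. The support of a monomial is
the product of the supports of its factors, and that of a chain is the union of the
supports of its monomials. The height of a chain in $\mc{E}_s$ is the height of its
support. For cubical chains this agrees with the earlier definition. Since $\sum t_i$
varies by at most $n$ on a unit cube, every cell $\Delta$ satisfies
\begin{equation} \label{support}
\supp(\gamma^s_\#\Delta) \cup \supp(\gamma^s_*\kappa D\Delta) \subseteq
\gamma(\Omega_s(\Delta)).
\end{equation}

\begin{lem} \label{basic}
There is a constant $C_0$, depending only on $n$ and $r$, such that every monomial
$\sigma \in \mc{E}_s$ has the following properties.
\begin{enumerate}
\item $\|\partial\sigma\|_s \leq C\|\sigma\|_s$. Every monomial $\sigma'$ occurring in
$\partial\sigma$ has $\supp\sigma' \subseteq \supp\sigma$, and retains all the vertex
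factors of $\sigma$.
\item The set $h(\supp\sigma)$ has diameter at most $C_0 s$.
\item $|S(\sigma)| \geq d - \deg\sigma + 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{sharp} and \eqref{support}, together with the inclusion
$\Omega_s(\Delta') \subseteq \Omega_s(\Delta)$ for a face $\Delta'$ of $\Delta$.

For (2), note that $h$ varies by at most $s$ on an edge. For a block, and for
$t \in \Omega_s(\Delta_{I,p})$, condition \eqref{frame} gives
$|h\gamma(t) - h\gamma(0) - pRsv| \leq ns + |I|(s + 16r)$.

For (3), suppose that $\sigma$ has $\nu$ blocks. Each has degree at least $j+1$, so
$\nu(j+1) \leq d < q(j+1)$ and hence $\nu \leq q-1$. Therefore
$|S(\sigma)| = n - \deg\sigma - \nu \geq d - \deg\sigma + 1$.
\end{proof}

The next lemma allows us to pass from one scale to the next, and finally back to $X$.

\begin{lem} \label{subdivide}
There are chain maps $\Sd : \mc{E}_{Rs} \to \mc{E}_s$ and
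$\chi : \mc{E}_1 \to C_*(X)$, of norm at most $CR^d$, which do not increase supports. On
cubical chains $\Sd$ is the inclusion of $C_*(X(Rs))$ in $C_*(X(s))$, and $\chi$ is the
identity.
\end{lem}

\begin{proof}
We define both maps as ring homomorphisms, so it remains to give their values on blocks.
Put $\chi[\gamma, p]_1 = \gamma^1_*\kappa D\Delta_{I,p}$. Then
$\chi\gamma^1_\# = \gamma^1_*\kappa D$ on all cells, and so $\chi$ is a chain map. Its
other properties follow from the bound on $D$ and from \eqref{support}.

For $\Sd$, consider the formula
\begin{equation} \label{sd}
\Sd \gamma^{Rs}_\# \Delta = \begin{cases}
\gamma^s_* D\kappa D\Delta & \text{if $\dim\Delta \leq j$,} \\
\gamma^s_\# D\Delta + \gamma^s_* \eta D\partial\Delta & \text{if $\dim\Delta = j+1$,} \\
\gamma^s_\# D\Delta & \text{if $\dim\Delta \geq j+2$.}
\end{cases}
\end{equation}
The first line holds because $\Sd\gamma^{Rs}_* = \gamma^s_* D$. We take the other two
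lines, with $\Delta = \Delta_{I,p}$, as the definition of $\Sd[\gamma, p]_{Rs}$. They then
hold for all cells, by the behaviour of $D$ and $\eta$ under translation.

We check that $\Sd$ commutes with $\partial$ on a block $\beta = \gamma^{Rs}_\#\Delta$.
If $\dim\Delta = j+1$ then $D\partial\Delta$ is a $j$-cycle, and \eqref{eta} gives
\[ \partial\Sd\beta = \gamma^s_*\kappa D(D\partial\Delta) +
\gamma^s_*(D\kappa - \kappa D)(D\partial\Delta) = \gamma^s_* D\kappa D\partial\Delta
= \Sd\partial\beta. \]
If $\dim\Delta = j+2$ then
$\Sd\partial\beta = \gamma^s_\# D\partial\Delta + \gamma^s_*\eta D\partial\partial\Delta
= \partial\Sd\beta$. In higher dimensions the third line of \eqref{sd} applies to both
$\Delta$ and $\partial\Delta$. Thus $\Sd$ is a chain map.

Let $\beta$ have degree $a$. By \eqref{sharp}, the chain $\gamma^s_\# D\Delta$ has norm
at most $CR^aR^j$. If $a = j+1$ then, by \eqref{eta}, the additional term has norm at
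most $CR^{j+1}R^j$. Hence $\|\Sd\beta\|_s \leq CR^a\|\beta\|_{Rs}$. The same estimate
holds for vertices and edges, and therefore for all monomials of degree $a$.

Finally, if $\Delta'$ is a cell contained in $R\Delta$, then
$\Z^I \cap RsQ(\Delta') \subseteq \Omega_{Rs}(\Delta)$. Both $\gamma^s_\#\Delta'$ and
$\gamma^s_*\eta\Delta'$ are supported in $\gamma(\Z^I \cap RsQ(\Delta'))$. So $\Sd$ does
not increase supports.
\end{proof}

\section{Pushing Fillings}

We now fill a cycle in $X$ and push the filling towards $h^{-1}(0)$, a strategy also
followed in \cite{ABDDY} and \cite{ABILM1}. Here the pushing takes place in the complexes
$\mc{E}_s$, one scale at a time. We first need tracks in every direction.

\begin{lem} \label{rays}
Let $x$ be a vertex of $T$, and let $v \in \R^r$ satisfy $|v| \leq 1/(2r)$. There is a
descending track $\gamma$ with $\gamma(0) = x$ and $|h\gamma(t) - h(x) - tv| \leq 8r$ for
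all $t$.
\end{lem}

\begin{proof}
A reduced edge path is descending provided that its first step does not go to the parent.
Given $c \leq r$, choose $c' \neq c$; this is possible because $m \geq 2$. From any
vertex, at least one of the letters $w = e_{c'}^{\pm1}$ leads to a child. The words
$we_c^{\pm2}w^{-1}$ and $we_cw^{-1}e_c^{-1}$ then label descending paths of length $4$,
along which $h$ changes by $\pm2\epsilon_c$ and by $0$ respectively.

When $t$ increases by $4r$, each coordinate of $2\lfloor tv/2 \rfloor$ changes by $0$ or
$\pm2$. By concatenating $r$ of the above paths at a time, we can therefore arrange that
$h\gamma(t) - h(x) = 2\lfloor tv/2 \rfloor$ whenever $4r$ divides $t$. The error is at
most $2r$ at these times, and at most $2r + 4r + 2 \leq 8r$ in between.
\end{proof}

Fix an integer $\Lambda \geq 2(C_0 + 2n + 8rn + \rho)$, where $C_0$ is the constant of
Lemma \ref{basic}.

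\begin{prop} \label{push}
For every $s \geq 1$ there is a chain map $P_s$, of norm at most $CR^j$, from the
subcomplex of $\mc{E}_s$ of height at most $\Lambda Rs$ to the subcomplex of height at
most $\Lambda s$. It is the identity on chains of height at most $\Lambda s/2$.
\end{prop}

\begin{proof}
In this proof $\sigma$ always denotes a monomial of $\mc{E}_s$ of height at most
$\Lambda Rs$. We construct $P_s$ as the composition of a lift $L$ with an evaluation map
$\ev$.

Let $W$ be the join of $n$ copies of the discrete set $\Z^r$. Its simplices are the
tuples $\tau = (u_i)_{i \in I}$, where $\emptyset \neq I \subseteq [n]$ and
$u_i \in \Z^r$, and we orient them by the order on $I$. Let $\mc{C}^\sigma$ be the
subcomplex of $\mc{E}_s$ spanned by the monomials supported in $\supp\sigma$. To such a
monomial $\sigma'$ assign the subcomplex of $W$ consisting of those $\tau$ with
$I \subseteq S(\sigma')$ and with all $u_i \in h(\supp\sigma)$. This defines a complex
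$\widetilde{\mc{C}}^\sigma \subseteq \mc{E}_s \otimes C_*(W)$, as in Section 5.

The subcomplex assigned to $\sigma'$ is a join of $|S(\sigma')|$ copies of the non-empty
set $h(\supp\sigma)$. Up to a shift in degree, its augmented chain complex is a tensor
power of the two-term complex $\Z[h(\supp\sigma)] \to \Z$. A choice of base point splits
the latter as the sum of a contractible complex $\Z \to \Z$ and a group in the top
degree, and the two projections have norm at most $2$. It follows that every reduced
cycle $y$ of degree less than $|S(\sigma')| - 1$ in the join bounds a chain of norm at
most $C\|y\|$. By Lemma \ref{basic}(1) and (3), the hypotheses of Lemma \ref{lift} hold
with a uniform constant.

If $\sigma'$ occurs in $\partial\sigma$ then
$\widetilde{\mc{C}}^{\sigma'} \subseteq \widetilde{\mc{C}}^\sigma$. We can therefore
define $L\sigma$ by induction on degree, applying Lemma \ref{lift} with $c = \sigma$ and
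$\tilde z = L\partial\sigma$. The result is a chain map $L$ with
\[ L\sigma \in \widetilde{\mc{C}}^\sigma, \qquad \pi L\sigma = \sigma, \qquad
\|L\sigma\|_s \leq C\|\sigma\|_s. \]

We next define the evaluation map. Put $M = 2r\Lambda$. For $u \in \Z^r$ with
$|u| \leq \Lambda Rs$, let $u^\circ = 0$ if $|u| \leq \Lambda s/2$, and let $u^\circ = u$
otherwise. For each vertex $x$ of $T$ fix a track $\gamma_{x,u}$ starting at $x$. We take
it to be constant if $u^\circ = 0$, and otherwise to be given by Lemma \ref{rays} with
$v = -u/(MRs)$. In both cases
\begin{equation} \label{hair}
\Big| h\gamma_{x,u}(t) - h(x) + \frac{t u^\circ}{MRs} \Big| \leq 8r.
\end{equation}

Let $\sigma' \otimes \tau$ be a basis element of some $\widetilde{\mc{C}}^\sigma$, of
degree at most $d$, with $\tau = (u_i)_{i \in I}$. Write
$\sigma' = \sigma'' \prod_{i \in I} x_i$, where $x_i$ is a vertex of $T_i(s)$, and put
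$\gamma = (\gamma_{x_i,u_i})_{i \in I}$. For any $u \in h(\supp\sigma)$, Lemma
\ref{basic}(2) gives
\begin{equation} \label{close}
|u_i^\circ - u| \leq (\Lambda/2 + C_0)s \leq \Lambda s.
\end{equation}
By \eqref{hair} and \eqref{close}, the tuple $\gamma$ is an $s$-frame, with
$v = -u/(MRs)$. Let $\Theta_I$ be the oriented simplex
$\{t \in \R^I_{\geq 0} : \sum t_i = M\}$, regarded as a chain in $\mc{H}$, and define
\[ \ev(\sigma' \otimes \tau) = \sigma'' \cdot \gamma^s_\# \Theta_I \in \mc{E}_s. \]
This does not depend on $\sigma$. It commutes with boundaries, because
$\partial\sigma' = (\partial\sigma'')\prod x_i$, because $\gamma^s_\#$ is a chain map, and
because the facets of $\Theta_I$ are the simplices $\Theta_{I \smallsetminus \{i\}}$, on
which the $i$th track is at its starting point $x_i$. The chain $\Theta_I$ has at most
$C$ cells, so by \eqref{sharp} the map $\ev$ has norm at most $CR^j$. Put
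$P_s = \ev \circ L$.

If $\sigma$ has height at most $\Lambda s/2$, then all the tracks used on
$\widetilde{\mc{C}}^\sigma$ are constant. So $\ev = \pi$ there, and $P_s\sigma = \sigma$.

It remains to bound the height of $\ev(\sigma' \otimes \tau)$. By \eqref{support}, a
point $x'$ of its support is obtained from a point $x \in \supp\sigma'$ by replacing
$x_i$ with $\gamma_i(t_i)$ for each $i \in I$, where $t_i \geq 0$ and
$|\sum t_i - MRs| \leq ns$. Put $u = h(x)$, $\lambda_i = t_i/(MRs)$ and
$\lambda = \sum\lambda_i$. Then $|\lambda - 1| \leq n/(MR)$ and $|u| \leq \Lambda Rs$. By
\eqref{hair} and \eqref{close},
\begin{align*}
|h(x')| &\leq |1-\lambda| \, |u| + \sum_{i \in I} \lambda_i |u - u_i^\circ| + 8rn \\
&\leq ns + \big( (\Lambda/2 + C_0)s + ns \big) + 8rn \; \leq \; \Lambda s. \qedhere
\end{align*}
\end{proof}

\begin{prop} \label{upper}
We have $\delta^k_K(V) \preceq V^{(d+j)/k} e^{C\sqrt{\log V}}$. If $q = 1$ then
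$\delta^k_K(V) \preceq V^{2d/k}$.
\end{prop}

\begin{proof}
Let $z$ be a $k$-cycle in $X_\rho$ with $\|z\| \leq V$, where $V \geq 2$. By Lemma
\ref{compare}(1) it suffices to find a suitable filling of $z$ in $X_\Lambda$. Let
$R \geq 2$, and take $N = R^\ell$, $z_s$ and $b_s$ from Lemma \ref{approx}.

We construct, by descending induction on $s$, chains $c_s \in \mc{E}_s$ of height at most
$\Lambda s$ with $\partial c_s = z_s$. Put $c_N = 0$ and
\[ c_s = P_s(b_s + \Sd c_{Rs}). \]
The chain $b_s + \Sd c_{Rs}$ has height at most $\Lambda Rs$, so $c_s$ is defined. Its
boundary $z_s$ has height at most $\Lambda s/2$, and so
$\partial c_s = P_s z_s = z_s$. Lemma \ref{approx}(3), Lemma \ref{subdivide} and
Proposition \ref{push} give
\[ \|c_s\|_s \leq CR^{d+j} \big( \|z_s\|_s + \|c_{Rs}\|_{Rs} \big). \]
Iterating this inequality, and using Lemma \ref{approx}(3) once more, we find that
\[ \|c_1\|_1 \leq C^\ell R^{d+j} \sum_s s^{d+j} \|z_s\|_s \leq C^\ell R^{d+j} N^{d+j}. \]
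Now $\chi c_1$ is a filling of $z$ in $X_\Lambda$. Since $N \leq R(2V)^{1/k}$ and
$j \leq d$, it satisfies
\[ \|\chi c_1\| \leq C^{\ell+1} R^{5d} (2V)^{(d+j)/k}, \qquad \text{where} \quad
\ell \leq 1 + \frac{\log 2V}{\log R}. \]
The constant $C$ is independent of $R$. Choosing $R = \lceil e^{\sqrt{\log 2V}} \rceil$
proves the first assertion.

Suppose now that $q = 1$, so that $j = d$. Apply Lemma \ref{approx} with $R = 2$, and let
$b = \sum_s b_s$, regarded as a chain in $X$. It is a filling of $z$, its norm is at most
$CN^d$, and its height is at most $\Lambda N$. Next apply Proposition \ref{push}, with
$s = 1$ and with $N$ in place of $R$. Every block has degree greater than $d$, so
$\mc{E}_1$ consists of cubical chains. Hence $P_1 b$ is a filling of $z$ in $X_\Lambda$,
and its norm is at most $CN^{2d} \leq CV^{2d/k}$.
\end{proof}

The main theorem now follows by putting the bounds together.

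\begin{proof}[Proof of Theorem \ref{main}]
Recall that $q = n-k-1$. If $r \leq q$, then Propositions \ref{lower} and \ref{euclid}
give (1). Suppose that $r \geq q+1$. Since $n = d+q$ we have
$d + j = k + \lfloor n/q \rfloor$, and so Propositions \ref{lower} and \ref{upper} give
(2). If in addition $k = n-2$, then $q = 1$ and $d + j = 2d = 2(n-1)$. In this case the
second assertions of those two propositions give (3).
\end{proof}

\end{document}
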